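\documentclass[leqno,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\occ}{\widehat{\mathcal L}}
\newcommand{\n}{\mathbf n}
\newcommand{\B}{\mathbb B}
\newcommand{\sink}{\mathfrak v}
\newcommand{\Even}{\mathrm{Even}}

\begin{document}

\vglue30pt

\centerline{\large\bf A short proof of the star graph identity}
\centerline{\large\bf for the loop soup on a metric graph}

\bigskip\bigskip

{\leftskip=2truecm \rightskip=2truecm \baselineskip=15pt \small

\noindent{\slshape\bfseries Summary.}
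A\"{\i}d\'ekon showed that fixing the local times of the loop soup of
intensity $\frac12$ at some vertices of a metric graph has the same effect,
away from these vertices, as replacing each of them by a star on which the
occupation field is conditioned to be positive. We give a short,
self-contained proof. We carry out Le Jan's determinant computation with an
arbitrary weight on the excursions. The theorem then comes from the fact that
a continuous function with no zero on a star has a constant sign there. The
argument also gives the domain Markov property, and shows that the identity
holds before the local times at the centres of the stars are sent to zero.

\medskip

\noindent{\slshape\bfseries Keywords.} Loop soup, metric graph, Gaussian free
field, excursion theory.

\medskip

\noindent{\slshape\bfseries 2020 Mathematics Subject Classification.}
60J55, 60G15, 60K35.

}

\bigskip\bigskip
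\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
\label{s:intro}

Loop soups were introduced by Lawler and Werner \cite{LW04} for planar
Brownian motion. For reversible Markov chains, Le Jan \cite{LJ} found that the
occupation field at intensity $\frac12$ is the square of a Gaussian free field.
Lupu \cite{Lupu} accounted for the sign of this field by letting the loops move
continuously along the edges, and Werner \cite{W16} described the trajectories
when a part of the soup is given. In this line of work, A\"{\i}d\'ekon \cite{A}
proved an identity between the loop soup on a metric graph and a conditioned
loop soup on a ``star graph'', and derived a domain Markov property from it.

We give here a short proof of that identity, Theorem 1.1 of \cite{A}. Let $\G$
be a finite connected metric graph, possibly with self-loops and multiple
edges, and let $\sink$ be a vertex at which Brownian motion is killed. Write
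$\occ$ for the occupation field of the loop soup of intensity $\frac12$. Fix a
set $W$ of vertices, with $\sink\notin W$. For each $v\in W$ and each end of an
edge attached to $v$, detach this end, call it a \emph{replica} of $v$, and join
it to $v$ by a new edge, called a \emph{star edge}. The result is the
\emph{star graph} $\G^*$. We write $R_v$ for the set of replicas of $v$, $R$ for
the set of all replicas, $K^*$ for the union of the star edges, and $P^*$ for
the law of the loop soup on $\G^*$. For $\varepsilon\in(0,\infty)^W$, let
$$
A_\varepsilon:=\big\{\occ>0\text{ on }K^*,\ \ \occ(v)\le\varepsilon_v
\text{ for all }v\in W\big\}.
$$
The measure $\n$ of \cite{A} is the limit of $P^*(\cdot\,|\,A_\varepsilon)$ as
$\varepsilon\to0$.

\begin{theorem}\label{t:star}
Let $x\in[0,\infty)^W$. The following two objects have the same law:
\begin{enumerate}[(1)]
\item the trace outside $W$ of the loop soup on $\G$, given that $\occ(v)=x_v$
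for all $v\in W$;
\item the trace outside $K^*$ of the loop soup on $\G^*$ under $\n$, given that
$\occ(r)=x_v$ for all $v\in W$ and $r\in R_v$.
\end{enumerate}
This remains true with $P^*(\cdot\,|\,A_\varepsilon)$ in place of $\n$, for
every $\varepsilon$.
\end{theorem}

The \emph{trace outside} a closed set $K$ consists of the loops which avoid
$K$, and of the excursions away from $K$ made by the other loops. Paths are
unoriented, and we do not record which excursions come from the same loop. The
two traces can be compared because $\G^*\setminus K^*=\G\setminus W$.

The statement involves $\n$ only through the joint law of $\occ|_R$ and of the
trace outside $K^*$. We do not take the existence of this limit from \cite{A}:
Proposition \ref{p:n} proves it, in total variation. Conditioning on the values
of local times refers to the version of the conditional law whose Laplace
functional is continuous in these values. We will see that this version exists.
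It is unique because the local times have a positive density.

\paragraph{Spatial Markov property}

Both sides of Theorem \ref{t:star} are instances of one description. Let $K$ be
a subgraph of $\G$, viewed as a closed set, with $\sink\notin K$. Let
$\partial K$ be the set of its vertices which meet an edge not in $K$. For
$u,v\in\partial K$, let $N_{uv}$ be the It\^o measure of the excursions outside
$K$ from $u$ to $v$, and let $H(u,v)$ be its mass. For
$x\in[0,\infty)^{\partial K}$, let $\Pi_x$ be a Poisson point process of
unoriented excursions with intensity
\begin{equation}\label{eq:m}
m_x:=\sum_{u,v\in\partial K}\sqrt{x_ux_v}\,N_{uv},
\end{equation}
the sum being over ordered pairs. For a connected component $C$ of $K$, let
$n_C$ be the number of excursions of $\Pi_x$ with exactly one endpoint in $C$.
The event $\Even$ that all the $n_C$ are even has positive probability. We
denote by $\mathbf P^K_x$ the law of the union of $\Pi_x$ conditioned on
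$\Even$ and of an independent loop soup killed on $K\cup\{\sink\}$.

\begin{theorem}\label{t:markov}
On the event that $\occ>0$ on $K$, the conditional law of the trace outside $K$
given $\occ|_K$ is $\mathbf P^K_x$, where $x=\occ|_{\partial K}$.
\end{theorem}

Theorems 1.2 and 1.3 of \cite{A} are contained in this statement.

\begin{corollary}\label{c:markov}
Condition on $\occ|_{\partial K}=x$ and on the event that $\occ>0$ on $K$. Then
the trace outside $K$ is independent of $\occ|_K$. If $K$ is connected, the
numbers of excursions joining the pairs $\{u,v\}\subset\partial K$, $u\ne v$,
are independent Poisson variables with means $2H(u,v)\sqrt{x_ux_v}$.
\end{corollary}

What we claim as our contribution is the proof, not Theorem \ref{t:markov}
itself. The case where $K$ has no edge is due to Werner
\cite[Proposition 7]{W16}, and the connected case to A\"{\i}d\'ekon \cite{A}. A
decomposition with one parity constraint per cluster is used by Ding, Huang and
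Yang \cite[Lemma 3.1]{DHY}. Lehmkuehler, Qian and Werner \cite{LQW} prove a
counterpart for the planar Brownian loop soup.

\paragraph{Le Jan's isomorphism theorem}

Our only tool is Lemma \ref{l:iso}, an isomorphism theorem which keeps track of
the excursions outside $K$. Informally, $\occ$ is the square of a Gaussian field
$\psi$, and given $\psi$ on $K$ the excursions behave like a Poisson process
with the signed intensity $\sum\psi(u)\psi(v)N_{uv}$. If $\occ$ has no zero on a
star, then $\psi$ has the same sign at all the replicas of that star. If it also
has the same modulus there, the replicas act as a single vertex. This is
Theorem \ref{t:star}.

The ingredients have a history. The determinant computation, and the
decomposition of a loop into excursions away from a set, are Le Jan's
\cite{LJ}. The use of continuity along edges to control signs is Lupu's
\cite{Lupu}. Werner \cite{W25} forces two signs to agree by adding an edge on
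which the field does not vanish, in one of the proofs of his switching identity.
Averaging over signs produces the parity constraint in \cite{LQW}. There,
Dynkin's isomorphism identifies the occupation time of the excursions, and a
theorem of Qian and Werner \cite{QW} is needed to recover the excursions
themselves. We put an arbitrary function of the excursions into the determinant
from the start, so that there is nothing to recover.

\paragraph{Random current model}

The proof in \cite{A} goes through the crossings of the edges. It constructs
$\n$ from asymptotics for discrete loop configurations, duplicates the graph in
order to count pairings of excursions, counts the admissible parities of the
star edges, and then detaches the vertices one at a time. Another route,
suggested in \cite{A} for the Markov property, starts from the fact that the
crossing numbers given the local times form a random current \cite{W16,LW16}.
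It then needs the probability, computed in \cite{Lupu}, that an edge which is
not crossed carries no zero. We use none of these steps or results, and the
crossings of the star edges are never examined. We rely only on the exponential
formula for Poisson processes, the reflection principle, and the standard facts
recalled in Section \ref{s:model}.

\bigskip

{\bf Organization of the paper}. Section \ref{s:model} sets up the notation.
The isomorphism lemma is proved in Section \ref{s:iso}, and Theorem
\ref{t:markov} in Section \ref{s:markov}. Section \ref{s:n} takes the limit
which defines $\n$, and Section \ref{s:star} proves Theorem \ref{t:star}.

\section{Generalities on loops and excursions}
\label{s:model}

Let $X$ be Brownian motion on $\G$, standard inside the edges and killed at
$\sink$; see \cite[Section 2]{Lupu}. It is symmetric with respect to the length
measure. Its local times $L^u_t$ are jointly continuous, and are normalized as
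occupation densities with respect to length. Define a measure on paths from $u$
to $w$, and the loop measure, by
$$
Q^{u,w}(F):=E_u\int_0^\infty F(X_{[0,t]})\,\dd L^w_t,
\qquad
\mu(\Phi):=\int_\G Q^{w,w}(\Phi/\zeta)\,\dd w .
$$
Here $\zeta$ is the duration, and $\Phi\ge0$ is a function of the unrooted loop.
This agrees with the usual definition by bridges \cite[Section 2.1]{FR}. The
loop soup is the Poisson point process with intensity $\frac12\mu$, with
orientations forgotten. The field $\occ(u)$ is the sum of the local times of its
loops at $u$. We take its continuous version \cite[Lemma 2.2]{Lupu}.

The following way of rooting the loops is classical; see \cite{LJ} for Markov
chains.

\begin{lemma}\label{l:root}
Let $K\subset\G\setminus\{\sink\}$ be finite, and let $\tau_s$ be the
right-continuous inverse of $L^K_t:=\sum_{u\in K}L^u_t$. If $\Phi\ge0$ vanishes
on the loops which avoid $K$, then
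$$
\mu(\Phi)=\int_0^\infty\sum_{u\in K}
E_u\big[\Phi(X_{[0,\tau_s]});\,X_{\tau_s}=u\big]\,\frac{\dd s}{s}.
$$
\end{lemma}

\noindent{\it Proof}. Let $\Psi\ge0$ be a function of the unrooted loop. Cutting
the loop at a time integrated against $\dd L^u$, the Markov property gives
$$
Q^{w,w}(L^u\Psi)=\iint\Psi(\gamma_1\gamma_2)\,
Q^{w,u}(\dd\gamma_1)\,Q^{u,w}(\dd\gamma_2)=Q^{u,u}(L^w\Psi),
$$
because the concatenations $\gamma_1\gamma_2$ and $\gamma_2\gamma_1$ are the same
unrooted loop. Replace $\Psi$ by $\Psi/\zeta$ and integrate in $w$. Since
$\int L^w\dd w=\zeta$, we get $\mu(L^u\Psi)=Q^{u,u}(\Psi)$. Almost every loop
which visits $K$ has $L^K>0$, so that $\mu(\Phi)=\sum_{u\in K}Q^{u,u}(\Phi/L^K)$.
The change of variables $s=L^K_t$ concludes. $\Box$

\bigskip

Let now $K$ be a subgraph with $\sink\notin K$. A finite set of points is a
special case, since we may subdivide edges. For $u\in\partial K$ and
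$v\in\partial K\cup\{\sink\}$, the measure $N_{uv}$ is obtained from the It\^o
measure of $X$ at $u$, normalized by $L^u$, as follows. We keep the excursions
which start along an edge not in $K$, stop them when they hit
$K\cup\{\sink\}$, and retain those which end at $v$. We use three standard facts
of excursion theory; see \cite[Chapter XII]{RY}, \cite[Section 2]{Lupu}, and
\cite{GS} for time reversal.

\begin{enumerate}[(a)]
\item The It\^o measure at $u$ is a sum over the ends of edges at $u$. Each term
is the one-dimensional It\^o measure of positive excursions until the path has
covered the edge, after which the path moves as $X$. It gives mass $1/(2a)$ to
the excursions which reach distance $a$ along the edge.
\item Time reversal maps $N_{uv}$ to $N_{vu}$, for $u,v\in\partial K$. As
measures on unoriented paths they are therefore equal.
\item If $K$ is finite, $X_{\tau_s}$ is a Markov chain. While it sits at $u$, the
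excursions of $X$ arrive as a Poisson process with intensity
$\dd s\otimes\sum_vN_{uv}$. The first one which does not end at $u$ moves the
chain to its endpoint, or kills it if this endpoint is $\sink$.
\end{enumerate}

Let $\T$ be the point process of the excursions outside $K$ made by the loop
soup. A \emph{test function} is a measurable function $f\ge0$ of unoriented
excursions which, for some $\delta>0$, vanishes on those of diameter less than
$\delta$. We write $\langle\T,f\rangle:=\sum_{\omega\in\T}f(\omega)$. The Laplace
functional on test functions determines a finite measure on configurations of
excursions. To $f$ we attach the quadratic form on $\mathbb R^{\partial K}$
\begin{equation}\label{eq:D}
D_f(z):=\sum_{u\in\partial K}H(u,\sink)z_u^2
+\sum_{u,v\in\partial K}\int\big(z_u^2-z_uz_v\,e^{-f}\big)\,\dd N_{uv},
\end{equation}
where $H(u,\sink)$ is the mass of $N_{u\sink}$. All the terms are finite by (a).
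By (b),
\begin{equation}\label{eq:pos}
D_f(z)\ge D_0(|z|),\qquad
D_0(z)=\sum_uH(u,\sink)z_u^2+\frac12\sum_{u\ne v}H(u,v)(z_u-z_v)^2 .
\end{equation}

\section{The isomorphism lemma}
\label{s:iso}

We define a $\sigma$-finite measure $\B$ on continuous functions
$\psi:K\to\mathbb R$. The values at the vertices have the density
$$
\prod_{e\text{ edge of }K}
\exp\Big(-\frac{(\psi(e_1)-\psi(e_2))^2}{2\rho(e)}\Big)
$$
with respect to Lebesgue measure, where $e_1,e_2$ are the endpoints of $e$ and
$\rho(e)$ is its length. Given these values, $\psi$ follows independent standard
Brownian bridges along the edges. Note that $\B$ is invariant under a change of
sign of $\psi$ on any connected component of $K$. We write $D_f(\psi)$ for
$D_f(\psi|_{\partial K})$.

\begin{lemma}\label{l:iso}
The constant $Z:=\int e^{-D_0}\,\dd\B$ is finite and positive. For every test
function $f$ and every measurable $h\ge0$,
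\begin{equation}\label{eq:iso}
E\big[h(\occ|_K)\,e^{-\langle\T,f\rangle}\big]
=\frac1Z\int h(\psi^2)\,e^{-D_f(\psi)}\,\B(\dd\psi).
\end{equation}
\end{lemma}

\noindent{\it Proof}. Suppose first that $K$ is finite. Then $\partial K=K$ and
$\B$ is Lebesgue measure. Fix $\lambda\in[0,\infty)^K$. For a loop $\gamma$, or a
path with both endpoints in $K$, set
$$
\Phi(\gamma):=\exp\Big(-\sum_{u\in K}\lambda_uL^u(\gamma)-\sum_\omega f(\omega)\Big),
$$
where $\omega$ runs over the excursions of $\gamma$ away from $K$. Thus $\Phi=1$
on the loops which avoid $K$. Let $M$ be the symmetric matrix of the form
$\sum_u\lambda_uz_u^2+D_f(z)$, and $M_0$ that of $D_0$. Both are positive
definite, by \eqref{eq:pos} and because $\G$ is connected. By (b), the entries of
$M$ are
\begin{align*}
M(u,u)&=\lambda_u+N_{uu}(1-e^{-f})
+\sum_{v\in K\cup\{\sink\},\,v\ne u}H(u,v),\\
M(u,v)&=-N_{uv}(e^{-f})\qquad(u\neq v).
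\end{align*}
Consider the chain in (c), with paths weighted by $\Phi$. A stay of length $t$ at
$u$ has weight $e^{-tM(u,u)}$, and a jump from $u$ to $v$ during $\dd s$ has
weight $-M(u,v)\,\dd s$. Summing over the trajectories of the chain gives the
Feynman--Kac formula
$$
E_u\big[\Phi(X_{[0,\tau_s]});\,X_{\tau_s}=v\big]=e^{-sM}(u,v).
$$
We apply Lemma \ref{l:root} to $1-\Phi$, and then the identity
$\int_0^\infty(e^{-as}-e^{-bs})\frac{\dd s}s=\log\frac ba$ to the eigenvalues:
$$
\mu(1-\Phi)=\int_0^\infty\mathrm{tr}\big(e^{-sM_0}-e^{-sM}\big)\frac{\dd s}s
=\log\frac{\det M}{\det M_0}.
$$
By the exponential formula and the value of a Gaussian integral,
\begin{align*}
E\big[e^{-\sum_u\lambda_u\occ(u)}e^{-\langle\T,f\rangle}\big]
&=e^{-\frac12\mu(1-\Phi)}=\Big(\frac{\det M_0}{\det M}\Big)^{1/2}\\
&=\frac1Z\int_{\mathbb R^K}e^{-\sum_u\lambda_uz_u^2}\,e^{-D_f(z)}\,\dd z .
\end{align*}
Since $\lambda$ is arbitrary, \eqref{eq:iso} follows by uniqueness of Laplace
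transforms.

For a general $K$, take a finite set $U\subset K$ containing all the vertices of
$K$. It cuts the edges of $K$ into segments. An excursion away from $U$ is either
an excursion outside $K$, or stays in one of these segments. Extend $f$ by $0$ to
the excursions of the second kind. By (a), the form \eqref{eq:D} attached to $U$
is then
$$
D_f(z|_{\partial K})+\sum_{\text{segments }I=[u,v]}\frac{(z_u-z_v)^2}{2\rho(I)} .
$$
The exponential of minus the last sum is, up to a constant, the density of
$\psi|_U$ under $\B$. The finite case therefore gives \eqref{eq:iso}, up to a
constant factor, whenever $h$ depends only on the values on $U$. Taking $h=1$ and
$f=0$ shows that $0<Z<\infty$ and that the factor is $1$. The two sides of
\eqref{eq:iso} thus define finite measures on continuous functions with the same
finite-dimensional marginals, so they are equal. $\Box$

\section{Proof of Theorem \ref{t:markov} and Corollary \ref{c:markov}}
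\label{s:markov}

Let $\Sigma$ be the set of functions $\sigma:K\to\{-1,1\}$ which are constant on
each connected component. For $x\in[0,\infty)^{\partial K}$, set
$$
S_f(x):=\sum_{\sigma\in\Sigma}e^{-D_f(\sigma\sqrt x)} .
$$
Let $h\ge0$ be bounded, and zero on the functions which vanish somewhere on $K$.
By the intermediate value theorem, a continuous function with no zero on $K$ is,
in a unique way, the product of some $\sigma\in\Sigma$ and of a positive
function. Since $\B$ is invariant under multiplication by $\sigma$, Lemma
\ref{l:iso} becomes
\begin{equation}\label{eq:signs}
E\big[h(\occ|_K)\,e^{-\langle\T,f\rangle}\big]
=\frac1Z\int_{\{\psi>0\}}h(\psi^2)\,S_f(\psi^2|_{\partial K})\,\B(\dd\psi).
\end{equation}
Comparing this with the same formula for the pair $(hS_f/S_0,\,0)$ in place of
$(h,f)$, we get
\begin{equation}\label{eq:cond}
E\big[h(\occ|_K)\,e^{-\langle\T,f\rangle}\big]
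=E\Big[h(\occ|_K)\,\frac{S_f}{S_0}(\occ|_{\partial K})\Big].
\end{equation}

It remains to recognize $S_f/S_0$. For an excursion $\omega$ with endpoints $u$
and $v$, write $\sigma(\omega):=\sigma(u)\sigma(v)$. From \eqref{eq:D} and
\eqref{eq:m},
$$
D_f(\sigma\sqrt x)=D_0(\sqrt x)
+\int\big(1-\sigma(\omega)e^{-f(\omega)}\big)\,m_x(\dd\omega).
$$
The integrand is bounded, and vanishes outside a set of finite measure. The
exponential formula for $\Pi_x$ therefore gives
$$
e^{-D_f(\sigma\sqrt x)}=e^{-D_0(\sqrt x)}\,
E\Big[e^{-\langle\Pi_x,f\rangle}\prod_C\sigma(C)^{n_C}\Big].
$$
The average of the last product over $\sigma\in\Sigma$ is the indicator of
$\Even$. Hence
\begin{equation}\label{eq:even}
\frac{S_f}{S_0}(x)=E\big[e^{-\langle\Pi_x,f\rangle}\,\big|\,\Even\big].
\end{equation}
Equations \eqref{eq:cond} and \eqref{eq:even} identify the conditional law of
$\T$. The loops which avoid $K$ form a loop soup killed on $K\cup\{\sink\}$. They
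are independent of the loops which hit $K$, and the latter determine $\T$ and
$\occ|_K$. This proves Theorem \ref{t:markov}. The left side of \eqref{eq:even}
is continuous in $x$, so $\mathbf P^K_x$ is the continuous version announced in
the introduction.

The law $\mathbf P^K_x$ depends on $\occ|_K$ only through its boundary values,
which is the first claim of Corollary \ref{c:markov}. If $K$ is connected, the
event $\Even$ always holds, and a pair $\{u,v\}$ appears twice in \eqref{eq:m}.
This gives the second claim. $\Box$

\section{Construction of the measure $\n$}
\label{s:n}

We work on $\G^*$ with $K=K^*$, so that $\partial K=R$. Let $\nu_\varepsilon$ be
the law of $\occ|_R$ under $P^*(\cdot\,|\,A_\varepsilon)$.

\begin{proposition}\label{p:n}
Under $P^*(\cdot\,|\,A_\varepsilon)$, the joint law of $\occ|_R$ and of the trace
outside $K^*$ is $\nu_\varepsilon(\dd y)\,\mathbf P^{K^*}_y$. As
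$\varepsilon\to0$, it converges in total variation to
$\nu(\dd y)\,\mathbf P^{K^*}_y$ for some probability measure $\nu$. The measures
$\nu_\varepsilon$ and $\nu$ have positive densities on $(0,\infty)^R$.
\end{proposition}

\noindent{\it Proof}. The event $A_\varepsilon$ is determined by $\occ|_{K^*}$,
and implies that this field is positive. The first claim thus follows from
Theorem \ref{t:markov}, and it remains to study $\nu_\varepsilon$.

Let $\rho_r$ be the length of the star edge which ends at $r$. A Brownian bridge
of duration $\rho_r$ from $a>0$ to $b>0$ stays positive with probability
$1-e^{-2ab/\rho_r}$, by the reflection principle. Set
$$
q_r(a,b):=e^{-(a-b)^2/2\rho_r}\big(1-e^{-2ab/\rho_r}\big)
=2e^{-(a^2+b^2)/2\rho_r}\sinh(ab/\rho_r).
$$
By \eqref{eq:signs} with $f=0$, the vector $(\occ(r)^{1/2})_{r\in R}$ given
$A_\varepsilon$ has a density at $b\in(0,\infty)^R$ proportional to
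$$
S_0(b^2)\prod_{v\in W}
\frac{\int_0^{\sqrt{\varepsilon_v}}\prod_{r\in R_v}q_r(a,b_r)\,\dd a}
{\int_0^{\sqrt{\varepsilon_v}}a^{|R_v|}\,\dd a}.
$$
The denominators are constants, inserted so that each ratio is a weighted average
of $\prod_{r\in R_v}(q_r(a,b_r)/a)$ over $a\le\sqrt{\varepsilon_v}$. We have
$0<S_0\le2^{|W|}$ by \eqref{eq:pos}. For $a\le1$, the function $q_r(a,b_r)/a$ is
at most $2e^{-b_r^2/2\rho_r}\sinh(b_r/\rho_r)$, which is integrable in $b_r$. It
tends to $2(b_r/\rho_r)e^{-b_r^2/2\rho_r}$ as $a\to0$. By dominated convergence,
the displayed function converges in $L^1$ to a positive function, and so does the
normalized density. $\Box$

\begin{remark}
This is the part of $\n$ which occurs in Theorem \ref{t:star}. The same proof
reaches arbitrarily close to $W$. Apply the proposition with the replicas moved to
a small distance $\delta$ from $W$. To recover $A_\varepsilon$, we must further
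require that $\occ>0$ on the rest of the original star edges. This event is
determined by the new trace, and it has positive probability in the limit because
$\nu$ and $\nu_\varepsilon$ are equivalent. Hence the trace outside the
$\delta$-neighbourhood of $W$ also converges in total variation.
\end{remark}

\section{Proof of Theorem \ref{t:star}}
\label{s:star}

On $\G$, take $K=W$. By Lemma \ref{l:iso}, the vector $\occ|_W$ has a positive
density on $(0,\infty)^W$. By Theorem \ref{t:markov}, the law in (1) is
$\mathbf P^W_x$. By Proposition \ref{p:n}, the law in (2), under $\n$ as well as
under $P^*(\cdot\,|\,A_\varepsilon)$, is $\mathbf P^{K^*}_y$, where $y_r:=x_v$ for
$r\in R_v$.

These two laws are the same. Brownian motion killed on leaving
$\G\setminus W=\G^*\setminus K^*$ is the same process on both graphs, so the two
killed loop soups agree. The replicas of $u$ correspond to the ends of edges at
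$u$. Writing $N^*$ for the excursion measures outside $K^*$, fact (a) therefore
gives
$$
N_{uv}=\sum_{r\in R_u,\ r'\in R_v}N^*_{rr'},\qquad u,v\in W,
$$
so the two intensities \eqref{eq:m} agree. Finally, the components of $K^*$ are
the stars centred at the vertices $v\in W$. An endpoint of an excursion lies on
the star of $v$ in $\G^*$ exactly when it lies at $v$ in $\G$, so the two events
$\Even$ agree. $\Box$

\end{document}
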